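\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gm}{\gamma}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\numberwithin{equation}{section}

\begin{document}

\title{Eventual monotonicity and large time behavior for Hamilton-Jacobi equations periodic in the unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Hamilton-Jacobi equation
\[\partial_tu+H(x,u,Du)=0,\quad x\in\R^n,\]
where $H$ is of class $C^2$, strictly convex and superlinear in $p$, and periodic and Lipschitz in $(x,u)$ and $u$ respectively. By work of Imbert-Monneau and Mitake-Ni-Tran, a solution which starts near a plane drifts with a mean velocity $\rho$. We determine its large time behavior when $\rho\neq0$. The solution becomes strictly monotone in time, and it depends on its initial data in a Lipschitz way, uniformly in time. For almost periodic data it converges, up to the drift, to an almost periodic solution. For periodic data in dimension one the limit is periodic in time; in higher dimensions it need not be. Monotonicity and stability fail for Hamiltonians of class $C^{1,\alpha}$, for every $\alpha<1$.
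\end{abstract}

\tableofcontents

\section{Introduction and main results}

For a Tonelli Hamiltonian $H(x,p)$ on a closed manifold, Fathi \cite{F} proved that every solution of the evolutionary Hamilton-Jacobi (HJ) equation converges to a stationary one, up to a linear drift; see also \cite{BS,DS}. This was extended to Hamiltonians which are non-decreasing in the unknown $u$ in \cite{SWY}. Without monotonicity in $u$, the solution semigroup may expand distances exponentially, and it may even be chaotic \cite{WYZ}. A basic non-monotone class consists of the Hamiltonians which are periodic in $u$. They model dislocation dynamics, and their homogenization was established by Imbert-Monneau \cite{IM}. Ni-Wang-Yan \cite{NWY} studied them on closed manifolds, and Mitake-Ni-Tran \cite{MNT} on $\R^n$. These works describe the solution up to a bounded error. The present paper describes it up to an error which tends to zero.

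The Cauchy problem in question is
\begin{equation}\tag{CP}\label{CP}
\left\{\begin{aligned}
&\partial_tu+H(x,u,Du)=0,\quad (x,t)\in\R^n\times(0,+\infty),\\
&u(x,0)=\varphi(x),\quad x\in\R^n,
\end{aligned}\right.
\end{equation}
with $\varphi$ Lipschitz. Solutions are understood in the viscosity sense. Unless otherwise stated, $H:\R^n\times\R\times\R^n\to\R$ satisfies
\begin{itemize}
\item[\textbf{(PER):}] $H(x,u,p)$ is $\Z^{n+1}$-periodic in $(x,u)$;
\item[\textbf{(TON):}] $H$ is of class $C^2$, $H_{pp}$ is positive definite, and $H$ is superlinear in $p$, uniformly in $(x,u)$;
\item[\textbf{(LIP):}] $H$ is $\Lambda$-Lipschitz in $u$, for some $\Lambda\geq1$.
\end{itemize}
For $P\in\R^n$ and $K>0$, let $\cD(P,K)$ be the set of $K$-Lipschitz functions $\varphi$ such that the oscillation of $\varphi(x)-P\cdot x$ is at most $K$. By \cite[Theorem 1.2]{MNT}, there is a number $\rho=\rho(P)$ such that, for $\varphi\in\cD(P,K)$,
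\begin{equation}\label{dev}
\sup_{x\in\R^n,\ t\geq0}|u(x,t)-P\cdot x-\rho t|<+\infty.
\end{equation}
Here $-\rho(P)$ is the effective Hamiltonian. It is convex and superlinear, so the slopes with $\rho(P)=0$ form a compact set. We call the solution \emph{running} if $\rho\neq0$, and in that case we put
\[\nu:=\operatorname{sgn}\rho,\qquad \tau:=1/|\rho|.\]

Three difficulties are pointed out in the introduction of \cite{MNT}, where $H$ is only assumed continuous and convex. No Lipschitz estimate uniform in time is available. Two solutions are only known to separate at most like $e^{\Lambda t}$. Finally, the large time behavior beyond (\ref{dev}) could be very complicated. Under (TON), we resolve the first difficulty in general, and the other two for all running solutions.

\begin{proposition}\label{lip}
If $\varphi$ is $K$-Lipschitz, then $|\partial_tu|\leq A$ and $|Du|\leq A$ a.e. on $\R^n\times(0,+\infty)$, where $A$ depends only on $H$ and $K$.
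\end{proposition}

By scaling, the solutions of $\partial_tu+H(x/\varepsilon,u/\varepsilon,Du)=0$ with a given Lipschitz datum are equi-Lipschitz. On closed manifolds, estimates of this type were obtained by the energy method in \cite{NWY} and \cite[Proposition 1.6]{NW}. In Appendix \ref{A1} we follow that method, with periodicity in place of compactness.

Our first main result is the following.

\begin{theorem}\label{T1}
Let $\rho(P)\neq0$ and $K>0$. There are $t_0,a,C>0$, depending only on $H$, $P$ and $K$, with the following properties. Let $u,v$ be the solutions of (\ref{CP}) with data $\varphi,\psi\in\cD(P,K)$. Then
\begin{itemize}
\item[(1)] $\nu\,\big(u(x,t')-u(x,t)\big)\geq a(t'-t)$ for all $x\in\R^n$ and $t'\geq t\geq t_0$;
\item[(2)] $\|u(\cdot,t)-v(\cdot,t)\|_\infty\leq C\|\varphi-\psi\|_\infty$ for all $t\geq0$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{T1} contains Fathi's theorem on the torus. Let $H=H(x,p)$, $\rho(0)=0$, and let $\varphi$ be periodic. For $\eta>0$, the functions $u\pm\eta t$ are running solutions for $H\mp\eta$. Hence $|\partial_tu|\leq\eta$ for large $t$. All limit points of $u(\cdot,t)$ are therefore stationary, and non-expansiveness gives convergence.

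Monotonicity in time is classical for sliding elastic chains \cite{Mi,BM} and for parabolic fronts \cite{BH}. There it rests on a strong maximum principle, which (\ref{CP}) does not have. As in \cite{DS}, we use instead changes of time along minimizers. The error of such a change can now be amplified exponentially. The new point is to control it by a solution of a Riccati equation.
\end{remark}

The assumption $\rho\neq0$ is needed, as the equation $\dot u=\sin 2\pi u$ shows. The second derivatives of $H$ are needed as well.

\begin{example}\label{ex}
Let $0<\alpha<1$, $f(w):=\mu|\sin\pi w|^{1+\alpha}$, and consider
\begin{equation}\label{exe}
\partial_tu+\tfrac12|\partial_xu|^2=\tfrac12+f(u-x),\quad x\in\R.
\end{equation}
The Hamiltonian is of class $C^{1,\alpha}$. For a suitable $\mu>0$ one has $\rho(0)=1$, and both assertions of Theorem \ref{T1} fail for $P=0$.
\end{example}

By an \emph{entire solution} we mean a Lipschitz solution $U$ on $\R^n\times\R$ such that $U-P\cdot x-\rho t$ is bounded. The function $U-P\cdot x-\rho t$ is then a corrector in the sense of \cite{IM}. Semicontinuous sub- and supercorrectors were constructed in \cite{IM}, and H\"older correctors in \cite{MNT}. We obtain

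\begin{theorem}\label{T2}
Let $\rho(P)\neq0$.
\begin{itemize}
\item[(1)] There is an entire solution $W(x,t)=h(x,P\cdot x+\rho t)$, where $h$ is Lipschitz, $h(x,z)-z$ is $\Z^{n+1}$-periodic, and $\operatorname{ess\,inf}\partial_zh>0$.
\item[(2)] Let $\rho_c$ be the velocity associated with $H-c$ and the slope $P$. Then $c\mapsto\rho_c$ is increasing and bi-Lipschitz near $c=0$.
\end{itemize}
\end{theorem}

We call $W$ a \emph{pulsating wave}. Item (2) sharpens the modulus of continuity found in \cite{NWY}, away from $\rho=0$.

We now turn to the large time behavior. Almost periodicity is meant in the sense of Bohr. Thus the next theorem covers planar data and their periodic perturbations, for rational and irrational $P$ alike.

\begin{theorem}\label{T3}
Let $\rho(P)\neq0$, and let $\varphi(x)-P\cdot x$ be Lipschitz and almost periodic. There is a unique entire solution $U$ such that $t\mapsto U(x,t)-P\cdot x-\rho t$ is almost periodic with values in $C_b(\R^n)$, and
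\[\lim_{t\to+\infty}\|u(\cdot,t)-U(\cdot,t)\|_\infty=0.\]
\end{theorem}

One may expect $U$ to be a pulsating wave, or at least periodic in time up to the drift. The answer depends on the dimension.

\begin{theorem}\label{T4}
Let $U$ be the limit in Theorem \ref{T3}.
\begin{itemize}
\item[(1)] Let $n=1$, and let $\ell\geq1$ be an integer with $\ell P\in\Z$. There is an integer $q\geq1$, depending only on $H$, $P$ and $\ell$, such that
\[U(x,t+q/\rho)=U(x,t)+q\]
whenever $\varphi(x)-Px$ is $\ell$-periodic.
\item[(2)] Let $n=1$ and $P=0$. For each integer $q\geq1$, there are a smooth $H$ with $\rho=1$ and a $1$-periodic $\varphi$ such that $U-t$ has no time period smaller than $q$.
\item[(3)] Let $n\geq2$ and $P=0$. There are a smooth $H$ with $\rho=1$ and a $\Z^n$-periodic $\varphi$ such that $U-t$ is not periodic in time.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{T4} parallels results for time periodic Hamiltonians $H(t,x,p)$. The proof of (1) adapts the scheme of Bernard-Roquejoffre \cite{BR}. The examples follow ideas of Fathi-Mather \cite{FM} and Charfi \cite{Ch}. Those results do not apply directly with $u$ as a new time, since $u$ need not be monotone along characteristics. Apart from Proposition \ref{lip}, we make no claim about the case $\rho=0$.
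\end{remark}

The paper proceeds as follows. Section \ref{pre} recalls the solution semigroup and its calibrated curves. Section \ref{est} contains the estimates behind Theorem \ref{T1} and the analysis of Example \ref{ex}. Theorem \ref{T2} is proved in Section \ref{wave}, and Theorems \ref{T3} and \ref{T4} in Section \ref{large}. Two auxiliary proofs are deferred to Appendix A.

\section{Preliminaries}\label{pre}

The Lagrangian $L(x,u,v):=\sup_p\{p\cdot v-H(x,u,p)\}$ is of class $C^2$, periodic in $(x,u)$ and superlinear in $v$, and $|L_u|\leq\Lambda$. All solutions, subsolutions and supersolutions below are Lipschitz on $\R^n\times J$ for each compact time interval $J$.

\begin{proposition}[\cite{MNT}, Section 2 and Appendix A]\label{sg}
Let $H$ be continuous, convex and superlinear in $p$, and satisfy (PER) and (LIP). The comparison principle holds. For each Lipschitz $\varphi$, (\ref{CP}) has a unique solution $u(x,t)=:T_t\varphi(x)$, and
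\begin{equation}\tag{T}\label{T}
u(x,t)=\min_{\gm(t)=x}\Big\{\varphi(\gm(0))+\int_0^tL\big(\gm(s),u(\gm(s),s),\dot\gm(s)\big)ds\Big\},
\end{equation}
the minimum being over absolutely continuous curves. Moreover,
\[\|T_t\varphi-T_t\psi\|_\infty\leq e^{\Lambda t}\|\varphi-\psi\|_\infty.\]
\end{proposition}

By uniqueness and (PER),
\begin{equation}\label{equi}
T_t\big(\varphi(\cdot+k)+m\big)=(T_t\varphi)(\cdot+k)+m,\qquad (k,m)\in\Z^{n+1}.
\end{equation}
By (\ref{T}), every absolutely continuous curve $\xi$ satisfies
\begin{equation}\label{dom}
u(\xi(s_2),s_2)-u(\xi(s_1),s_1)\leq\int_{s_1}^{s_2}L\big(\xi,u(\xi,s),\dot\xi\big)ds,\qquad s_1<s_2.
\end{equation}
A curve is \emph{$u$-calibrated} if equality holds on all compact subintervals of its domain. Minimizers in (\ref{T}) are calibrated. By concatenation, for an entire solution every point $(x,t)$ is the end of a calibrated curve defined on $(-\infty,t]$.

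\begin{lemma}\label{gron}
Let $\xi$ and $y$ be absolutely continuous on $[s_1,s_2]$, with $\dot y\geq L(\xi,y,\dot\xi)$ a.e. If $u(\xi(s_1),s_1)\leq y(s_1)$, then $u(\xi(s),s)\leq y(s)$ on $[s_1,s_2]$.
\end{lemma}
\begin{proof}
By (\ref{dom}), $z(s):=u(\xi(s),s)-y(s)$ satisfies $\dot z\leq\Lambda|z|$ a.e. The Gronwall inequality gives $z\leq0$.
\end{proof}

\begin{proposition}[\cite{CCWY,CCJWY}]\label{her}
Fix $y_1\in\R$. For an absolutely continuous curve $\gm$ on $[s_1,s_2]$, let $y$ solve $\dot y=L(\gm,y,\dot\gm)$ with $y(s_1)=y_1$. If $\gm$ minimizes $y(s_2)$ among curves with the same endpoints, then $\gm$ is of class $C^2$. With $p:=L_v(\gm,y,\dot\gm)$, one has
\begin{equation}\label{char}
\dot\gm=H_p,\qquad \dot y=p\cdot H_p-H,\qquad \dot p=-H_x-H_up.
\end{equation}
\end{proposition}

By Lemma \ref{gron}, this applies to each calibrated curve $\gm$, with $y(s)=u(\gm(s),s)$. Along such a curve we write
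\[e(s):=-H(\gm,y,p)=L-L_v\cdot\dot\gm,\qquad \lambda(s):=L_u(\gm,y,\dot\gm)=-H_u(\gm,y,p).\]
It follows from (\ref{char}) that
\begin{equation}\label{en}
\dot e=\lambda e,\qquad |\lambda|\leq\Lambda.
\end{equation}
The next two facts are proved in Appendix A.

\begin{lemma}\label{speed}
The constant $A$ in Proposition \ref{lip} can be chosen so that $|\dot\gm|,|p|,|e|\leq A$ along every calibrated curve whose domain has length at least $1$ or starts at time $0$.
\end{lemma}

\begin{lemma}\label{diff}
If $\gm$ is calibrated on an open interval containing $t$, then $u(\cdot,t)$ is differentiable at $\gm(t)$, with gradient $p(t)$.
\end{lemma}

Each $\varphi\in\cD(P,K)$ lies between $P\cdot x+m$ and $P\cdot x+m+\lceil K\rceil+1$ for some $m\in\Z$. By comparison, (\ref{equi}), and (\ref{dev}) for the datum $P\cdot x$,
\begin{equation}\label{dev2}
|u(x,t)-P\cdot x-\rho t-m|\leq B,
\end{equation}
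where $B$ depends only on $H$, $P$ and $K$. If $\rho\neq0$ and $N:=(2B+1)\tau$, we get
\begin{equation}\tag{R}\label{R}
\nu\,\big(u(x,t')-u(x,t)\big)\geq1\quad\text{for all }x\in\R^n,\ t\geq0,\ t'\geq t+N.
\end{equation}

\section{Some estimates along calibrated curves}\label{est}

In Sections \ref{s31} and \ref{s32}, $u$ is a solution with $K$-Lipschitz datum, and $A$ is given by Lemma \ref{speed}.

\subsection{Changes of time}\label{s31}

\begin{lemma}\label{rep}
There is $C_*\geq1$, depending only on $H$ and $A$, with the following property. Let $\gm$ be calibrated on $[s_1,s_2]$ with $|\dot\gm|\leq A$. Let $\theta\in C([s_1,s_2])$ and $g\in C^1([s_1,s_2])$ satisfy $|\theta|\leq1/2$ and
\begin{equation}\label{ric}
\dot g\geq\lambda g+e\theta+C_*(\theta^2+g^2).
\end{equation}
If $s_1+\sigma\geq0$ and $u(\gm(s_1),s_1+\sigma)\leq y(s_1)+g(s_1)$, then
\[u\Big(\gm(s_2),\,s_2+\sigma+\int_{s_1}^{s_2}\theta\,ds\Big)\leq y(s_2)+g(s_2).\]
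\end{lemma}
\begin{proof}
The second derivatives of $L$ are bounded for $|v|\leq2A$. Taylor's formula at $(\theta,g)=(0,0)$ therefore gives
\[(1+\theta)L\Big(\gm,y+g,\frac{\dot\gm}{1+\theta}\Big)\leq L(\gm,y,\dot\gm)+e\theta+\lambda g+C_*(\theta^2+g^2).\]
By (\ref{ric}), the right side is at most $\dot y+\dot g$. The map $\chi(s):=s+\sigma+\int_{s_1}^s\theta$ is an increasing diffeomorphism onto its image. Put $\xi:=\gm\circ\chi^{-1}$ and $Y:=(y+g)\circ\chi^{-1}$. The inequality above says that $\dot Y\geq L(\xi,Y,\dot\xi)$, and Lemma \ref{gron} applies.
\end{proof}

\begin{lemma}\label{semi}
There are $\sigma_0,C_0>0$, depending only on $H$ and $A$, such that for $t\geq1$ and each calibrated curve $\gm:[t-1,t]\to\R^n$ with $\gm(t)=x$,
\[u(x,t+\sigma)\leq u(x,t)+e(t)\sigma+C_0\sigma^2,\qquad|\sigma|\leq\sigma_0.\]
\end{lemma}
\begin{proof}
Put $s_1:=t-1$, $C':=C_*(2A^2+2)$, $\theta\equiv\sigma$, and $g:=g_1+g_2$, where
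\[g_1(s):=\sigma(s-s_1)e(s),\qquad g_2(s):=C'\sigma^2\exp\big(2\Lambda(s-s_1)\big).\]
By (\ref{en}), $\dot g_1=\lambda g_1+e\theta$ and $\dot g_2-\lambda g_2\geq C'\sigma^2$. For small $|\sigma|$ we have $g^2\leq2g_1^2+2g_2^2\leq(2A^2+1)\sigma^2$, so (\ref{ric}) holds. Since $g(s_1)\geq0$, Lemma \ref{rep} applies with no initial shift.
\end{proof}

\subsection{The energy stays away from zero}\label{s32}

The next lemma is the main step. If $e$ were very small for a long time, one could change the duration of $\gm$ by a large amount while changing $u$ very little. This is incompatible with (\ref{R}).

\begin{lemma}\label{key}
Assume (\ref{R}) for some $N>0$ and $\nu\in\{-1,1\}$. There are $R\geq1$ and $a>0$, depending only on $\Lambda$, $C_*$ and $N$, such that $|e|\geq a$ along every calibrated curve defined on an interval $J\subset[N,+\infty)$ of length $2R$.
\end{lemma}
\begin{proof}
Let $\kappa:=1/(4C_*\Lambda)$, and choose $R\geq1$ with $\kappa\log(1+R)\geq2N$. We may take $J$ closed.

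\medskip
\noindent\textbf{Step 1. The weight.} Let $s_*$ be a minimum point on $J$ of a primitive of $\lambda$, and put $\delta(s):=\exp\int_{s_*}^s\lambda$. One of the intervals $[s_*,s_*+R]$ and $[s_*-R,s_*]$ is contained in $J$. Call it $[s_1,s_2]$. On this interval $1\leq\delta\leq \exp(\Lambda R)$, and we define
\[r(s):=\delta(s)\Big(1+\Big|\int_{s_*}^s\delta\Big|\Big)^{-1}.\]
Then $r(s_*)=1$. Also $\dot r=\lambda r-r^2$ if $s_*=s_1$, and $\dot r=\lambda r+r^2$ if $s_*=s_2$. In both cases, $r$ decreases as $s$ moves away from $s_*$ whenever $r>\Lambda$. Hence
\begin{equation}\label{rb}
r_0:=\frac1{1+R\exp(\Lambda R)}\leq r\leq\Lambda,\qquad \int_{s_1}^{s_2}r=\log\Big(1+\int_{s_1}^{s_2}\delta\Big)\geq\frac{2N}{\kappa}.
\end{equation}
Put $\theta:=\nu\kappa r$. Put $g:=-\kappa r$ if $s_*=s_1$, and $g:=\kappa r$ if $s_*=s_2$. In both cases
\[|\theta|=|g|\leq\tfrac14,\qquad\dot g-\lambda g=\kappa r^2.\]

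\noindent\textbf{Step 2. The contradiction.} Suppose that $|e|\leq r_0/2$ on $[s_1,s_2]$. Then
\[e\theta+C_*(\theta^2+g^2)\leq\tfrac12\kappa r^2+2C_*\kappa^2r^2\leq\kappa r^2,\]
so (\ref{ric}) holds. Take $\sigma:=-\nu N$. We have $s_1+\sigma\geq0$, and by (\ref{R}),
\[u(\gm(s_1),s_1+\sigma)\leq y(s_1)-1\leq y(s_1)+g(s_1).\]
Lemma \ref{rep} gives
\[u(\gm(s_2),s_2+\sigma')\leq y(s_2)+\tfrac14,\qquad \sigma':=\nu\Big(\kappa\int_{s_1}^{s_2}r-N\Big).\]
Here $s_2+\sigma'\geq s_1+\sigma\geq0$, and $\nu\sigma'\geq N$ by (\ref{rb}). So (\ref{R}) yields $u(\gm(s_2),s_2+\sigma')\geq y(s_2)+1$, a contradiction.

Thus $|e|>r_0/2$ at some point of $J$. By (\ref{en}), $|e|\geq a:=\frac12r_0\exp(-2\Lambda R)$ on all of $J$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{s33}

(1) Fix $x$, and put $t_1:=N+2R$ and $f(t):=u(x,t)$. Let $t>t_1$ be a point of differentiability of $f$. Applying Lemmas \ref{semi} and \ref{key} to a minimizer ending at $(x,t)$, we find
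\[f'(t)=e(t),\qquad|f'(t)|\geq a.\]
Let $t<t'\leq t+\sigma_0$ be two such points. Adding the inequalities of Lemma \ref{semi} at $t$ and at $t'$ gives
\[f'(t')\leq f'(t)+2C_0(t'-t).\]
So $f'(t)\leq-a$ forces $f'(t')\leq-a$ when $t'-t<\min\{\sigma_0,a/C_0\}$. By iteration, it forces $f'\leq-a$ a.e. on $(t,+\infty)$.

If $\nu=1$, this cannot happen, because $f\to+\infty$. Hence $f'\geq a$ a.e. on $(t_1,+\infty)$. If $\nu=-1$, it happens for some $t\in(t_1,t_1+N)$, by (\ref{R}). In both cases (1) holds with $t_0:=t_1+N$.

(2) Let $\eta:=\|\varphi-\psi\|_\infty$, $t_2:=t_0+1$ and $\sigma:=e^{\Lambda t_2}\eta/a$. For $t\leq t_2$, Proposition \ref{sg} gives $|u-v|\leq a\sigma$. If $\sigma\leq1$, then by (1),
\[u(\cdot,t_2-\nu\sigma)\leq v(\cdot,t_2)\leq u(\cdot,t_2+\nu\sigma).\]
By comparison these inequalities persist at later times, so $|u-v|\leq A\sigma$ for $t\geq t_2$. If $\sigma>1$, then (\ref{equi}) and comparison give $|u-v|\leq\eta+1\leq\eta+\sigma$ for all $t$. In each case the bound is a constant multiple of $\eta$. \qed

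\subsection{On Example \ref{ex}}

Write $u=x+w(z,t)$ with $z=x-t$. Then (\ref{exe}) becomes
\begin{equation}\label{mov}
\partial_tw+\tfrac12|\partial_zw|^2=f(w).
\end{equation}
Since $\alpha<1$, the integral $\int_0^1(2f)^{-1/2}dw$ is finite. Choose $\mu$ so that it equals $1/2$. There is a $C^1$ function $w_0$ with
\[w_0'=-\sqrt{2f(w_0)},\qquad w_0(z+1)=w_0(z)-1,\]
which vanishes on $[0,\frac12]$ and decreases strictly from $0$ to $-1$ on $[\frac12,1]$. By symmetry, $w_0(\frac34)=-\frac12$. The function $u_0:=x+w_0(x-t)$ solves (\ref{exe}), is $1$-periodic in $x$, and satisfies $u_0(x,t+1)=u_0(x,t)+1$. So $\rho(0)=1$. But $\partial_tu_0=0$ when $0<x-t<\frac12$, and (1) fails.

Let $\beta$ be the $1$-periodic function equal to $-w_0(\frac12+z)$ on $[0,\frac14]$, to $-w_0(1-z)$ on $[\frac14,\frac12]$, and to $0$ on $[\frac12,1]$. For $0<\eta<\frac12$, let $\dot m=f(m)$ with $m(0)=\eta$, so that $m(t)\to1$. The Lipschitz function $w_0(z)+\min\{m(t),\beta(z)\}$ satisfies (\ref{mov}) a.e. By convexity it is a subsolution, and at $t=0$ it lies below $w_0+\eta$. Therefore the solution with datum $u_0(\cdot,0)+\eta$ exceeds $u_0$ by at least $\frac12$ at $x=t+\frac14$, for all large $t$. As $\eta$ is arbitrary, (2) fails.

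\section{Pulsating waves}\label{wave}

Let $V$ be an entire solution. All the functions $V(\cdot,s)$ belong to one class $\cD(P,K)$. Applying Theorem \ref{T1} to these data, we get constants $0<a\leq A$ such that
\begin{equation}\label{mono}
a\leq\nu\,\partial_tV\leq A\quad\text{a.e. on }\R^n\times\R.
\end{equation}

\subsection{Existence}

Let $u$ be the solution with datum $P\cdot x$. By Proposition \ref{lip} and (\ref{dev}), a subsequence of $u(x,t+j\tau)-\nu j$, $j\in\mathbb N$, converges locally uniformly to an entire solution $V$. The group $\Z^{n+1}$ acts on entire solutions by
\[V_{k,m}(x,t):=V\Big(x+k,\,t-\frac{P\cdot k-m}{\rho}\Big)-m.\]
This action preserves the Lipschitz constant and the supremum of $|V-P\cdot x-\rho t|$. Put $W:=\inf_{k,m}V_{k,m}$.

A minimum of finitely many Lipschitz solutions is a supersolution. It also satisfies the equation a.e., so it is a subsolution by convexity. Since $W$ is a locally uniform limit of such minima, it is an entire solution. By construction $W_{k,m}=W$ for all $(k,m)$. This means that, for
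\[h(x,z):=W\big(x,(z-P\cdot x)/\rho\big),\]
the function $h(x,z)-z$ is $\Z^{n+1}$-periodic. By (\ref{mono}), $\partial_zh\geq a\tau$. This proves Theorem \ref{T2}(1).

\subsection{Dependence on the driving force}

Let $\rho_c\neq0$, with sign $\nu$. Let $W_c$ be the wave just constructed for $H-c$, and let $a,A$ be as in (\ref{mono}). For $|\eta|<1$, the function $\tilde W(x,t):=W_c(x,(1+\nu\eta)t)$ has velocity $\rho_c+\eta|\rho_c|$. In the viscosity sense, $\partial_t\tilde W+H(x,\tilde W,D\tilde W)$ lies between $c+\eta a$ and $c+\eta A$. By comparison,
\[\rho_{c+\eta a}\leq\rho_c+\eta|\rho_c|\leq\rho_{c+\eta A}\qquad\text{for }\eta>0,\]
and the reverse inequalities hold for $\eta<0$. Consequently
\begin{equation}\label{bil}
\frac{|\rho_c|}{A}\leq\frac{\rho_{c'}-\rho_c}{c'-c}\leq\frac{|\rho_c|}{a}\qquad\text{for }0<|c'-c|<a.
\end{equation}
In particular $\rho_c$ is continuous at $c=0$, so it stays away from $0$ nearby.

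The constants in Appendix \ref{A1} and in Lemma \ref{rep} are uniform for $H-c$ with $c$ bounded. Moreover, $W_c$ satisfies (\ref{R}) with $N=1/|\rho_c|$, by monotonicity and periodicity. By Lemma \ref{key} and Section \ref{s33}, $a$ and $A$ can thus be chosen independent of $c$ near $0$. Now (\ref{bil}) gives Theorem \ref{T2}(2). \qed

\section{Large time behavior of the solution of (CP)}\label{large}

\subsection{Proof of Theorem \ref{T3}}\label{s51}

Let $\varphi\in\cD(P,K)$ be as in the theorem, and define $S\psi:=T_\tau\psi-\nu$. By (\ref{equi}), $S^j\psi=T_{j\tau}\psi-\nu j$. By Proposition \ref{lip} and (\ref{dev2}), the functions $S^j\varphi$ lie in one class $\cD(P,K')$, and $S^j\varphi-P\cdot x$ is bounded uniformly in $j\geq0$.

\medskip
\noindent\textbf{Step 1. The orbit is precompact for the uniform distance.} For $k\in\Z^n$, put $\varphi_k:=\varphi(\cdot+k)-\lfloor P\cdot k\rfloor\in\cD(P,K)$. Since $\varphi-P\cdot x$ is almost periodic, the family $\{\varphi_k\}$ is totally bounded for the uniform distance. Given $\eta>0$, choose a finite $\eta$-net $\varphi_{k_1},\dots,\varphi_{k_l}$. Let $E$ be the union of the cubes $k_i+[0,1]^n$.

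By (\ref{equi}), $S^j\varphi_k=(S^j\varphi)(\cdot+k)-\lfloor P\cdot k\rfloor$. So Theorem \ref{T1}(2) gives
\[\|S^j\varphi-S^{j'}\varphi\|_\infty\leq\max_E|S^j\varphi-S^{j'}\varphi|+2C\eta\qquad\text{for all }j,j'\geq0.\]
By the Ascoli-Arzel\`a theorem on $E$, the orbit is totally bounded.

\medskip
\noindent\textbf{Step 2. The limit.} We use the standard argument for contraction semigroups, cf. \cite{DaS}. Let $X$ be the closure of the orbit. By Theorem \ref{T1}(2),
\[d(\psi,\psi'):=\sup_{j\geq0}\|S^j\psi-S^j\psi'\|_\infty\]
is equivalent to the uniform distance on $X$. The map $S$ is non-expansive for $d$. The $\omega$-limit set $Y$ of $\varphi$ is compact, and $S(Y)=Y$. A non-expansive surjection of a compact metric space is an isometry, so $S|_Y$ is a bijective isometry.

Choose $j_i\to+\infty$ such that $S^{j_i}\varphi\to\psi$ and $(S|_Y)^{-j_i}\psi\to\psi_0$, with $\psi,\psi_0\in Y$. Then $d(S^{j_i}\varphi,S^{j_i}\psi_0)\to0$. The sequence $d(S^j\varphi,S^j\psi_0)$ is non-increasing, so it tends to $0$. Define an entire solution by
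\begin{equation}\label{Udef}
U(\cdot,j\tau+s):=T_s(S^j\psi_0)+\nu j,\qquad j\in\Z,\ 0\leq s\leq\tau.
\end{equation}
By Proposition \ref{sg}, $\|u(\cdot,t)-U(\cdot,t)\|_\infty\to0$. Also, for $l\in\Z$,
\[\sup_{x,t}|U(x,t+l\tau)-\nu l-U(x,t)|\leq e^{\Lambda\tau}d(S^l\psi_0,\psi_0).\]
Since $S$ is an isometry of a compact space, the set $\{l:\ d(S^l\psi_0,\psi_0)<\eta\}$ has bounded gaps for every $\eta>0$. This proves almost periodicity.

Finally, an almost periodic function which tends to zero at $+\infty$ vanishes identically. This gives uniqueness. \qed

\medskip
For later use, note that $Y$ is the closure of the orbit of $\psi_0$ under an isometry, so it is minimal. Through (\ref{Udef}) we identify the elements of $Y$ with entire solutions. Then $(SV)(x,t)=V(x,t+\tau)-\nu$, and $d$ is equivalent to the uniform distance on $\R^n\times\R$.

\subsection{The one-dimensional case}

We prove Theorem \ref{T4}(1). Fix a pulsating wave $W$. All entire solutions in this subsection, including $W$ and the elements of $Y$, satisfy $V(x+\ell,t)=V(x,t)+\ell P$. We therefore regard calibrated curves as curves in $\mathbb S:=\R/\ell\Z$.

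For two such solutions $V,V'$, define the phase $\Theta[V,V']$ by
\[V'\big(x,\,t+\nu\,\Theta[V,V'](x,t)\big)=V(x,t).\]
By (\ref{mono}), it is a bounded Lipschitz function on $\mathbb S\times\R$, with the same sign as $V-V'$. We write $\Theta_V:=\Theta[W,V]$. Note that $\Theta_{SV}(x,t)=\Theta_V(x,t+\tau)$.

\begin{lemma}\label{phase}
The function $\Theta[V,V']$ is non-decreasing along each $V$-calibrated curve $\gm$. If it equals a constant $b$ along $\gm$, then $\gm$ is calibrated for $V'(\cdot,\cdot+\nu b)$.
\end{lemma}
\begin{proof}
Let $b$ be the phase at $(\gm(s),s)$. Apply Lemma \ref{gron} to the solution $V'(\cdot,\cdot+\nu b)$, with $y(t)=V(\gm(t),t)$. We get $V'(\gm(t),t+\nu b)\leq y(t)$ for $t\geq s$, so the phase at $(\gm(t),t)$ is at least $b$. If equality always holds, then $\dot y=L(\gm,y,\dot\gm)$ expresses the calibration.
\end{proof}

Let $\mathcal G$ be the set of $W$-calibrated curves defined on $\R$. By Lemma \ref{speed} and (\ref{char}), it is compact for local $C^1$ convergence. It is invariant under time translation by $\pm\tau$. It is non-empty, as one sees by taking limits of calibrated curves on $(-\infty,j\tau]$.

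By Lemma \ref{diff} and uniqueness for (\ref{char}), two curves of $\mathcal G$ which meet at some time coincide. Hence
\[F:\gm(0)\mapsto\gm(\tau),\qquad\gm\in\mathcal G,\]
is a homeomorphism of a compact subset $\mathcal N$ of $\mathbb S$, and it preserves the cyclic order. Affine interpolation extends it to an orientation preserving homeomorphism of $\mathbb S$. Let $\cM$ be the union of the minimal sets of $F$ in $\mathcal N$, and put
\[\mathcal K:=\{(\gm(t),t):\ \gm\in\mathcal G,\ \gm(0)\in\cM,\ t\in\R\}.\]

\begin{lemma}\label{uniq}
If $\Theta_V=\Theta_{V'}$ on $\mathcal K$, then $V=V'$.
\end{lemma}
\begin{proof}
Fix $(x,t)$, and let $\zeta$ be $V$-calibrated on $(-\infty,t]$ with $\zeta(t)=x$. By Lemma \ref{phase}, $\Theta[V,W](\zeta(s),s)$ has a limit $b$ as $s\to-\infty$. Thus
\begin{equation}\label{asy}
V(\zeta(s),s)-W(\zeta(s),s+\nu b)\to0\qquad\text{as }s\to-\infty.
\end{equation}
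Put $t_j:=-\nu b-j\tau$. By (\ref{asy}) and the periodicity of $W$, every limit point of the curves $\zeta(\cdot+t_j)$ belongs to $\mathcal G$. The values of these limit curves at time $0$ form a compact $F$-invariant set, which contains a minimal set. So, along a subsequence, $x_j:=\zeta(t_j)$ converges to a point $x_*\in\cM$.

By (\ref{asy}), $\Theta_V(x_j,-j\tau)\to-b$. Now $(x_*,-j\tau)\in\mathcal K$, and the phases are Lipschitz. Hence also $\Theta_{V'}(x_j,-j\tau)\to-b$. It follows that $V(x_j,t_j)-V'(x_j,t_j)\to0$, that is, $\Theta[V,V'](\zeta(t_j),t_j)\to0$. By Lemma \ref{phase}, $\Theta[V,V'](x,t)\geq0$. So $V\geq V'$, and the opposite inequality follows by symmetry.
\end{proof}

\begin{lemma}\label{const}
The phase $\Theta_U$ is constant along each $\gm\in\mathcal G$ with $\gm(0)\in\cM$.
\end{lemma}
\begin{proof}
Let $\cM_0$ be the minimal set containing $\gm(0)$. The function $\Phi(x,V):=\Theta_V(x,0)$ is continuous on $\cM_0\times Y$. By Lemma \ref{phase}, $\Phi(Fx,SV)\geq\Phi(x,V)$.

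Both $\cM_0$ and $Y$ are minimal, so they carry invariant probability measures of full support. The function $\Phi(Fx,SV)-\Phi(x,V)$ has zero integral for the product measure, and therefore it vanishes everywhere. Thus $\Theta_U(\gm(j\tau),j\tau)$ does not depend on $j\in\Z$. Monotonicity gives the claim.
\end{proof}

We now use the Poincar\'e classification of circle homeomorphisms, see \cite[Chapter 11]{KH}.

\medskip
\noindent\textbf{Case 1. The rotation number of $F$ is rational.} Let $q$ be its denominator. Every point of $\cM$ is fixed by $F^q$, so each $\gm\in\mathcal G$ with $\gm(0)\in\cM$ is $q\tau$-periodic. By Lemma \ref{const},
\[\Theta_{S^qU}(\gm(t),t)=\Theta_U(\gm(t+q\tau),t+q\tau)=\Theta_U(\gm(t),t).\]
Lemma \ref{uniq} gives $S^qU=U$, which is the assertion.

\medskip
\noindent\textbf{Case 2. The rotation number of $F$ is irrational.} Then $\cM$ is the unique minimal set. We show that the Lipschitz function $\beta:=\Theta_U(\cdot,0)$ is constant on $\cM$.

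Let $x\in\cM$ and $b:=\beta(x)$. By Lemmas \ref{phase} and \ref{const}, the curve of $\mathcal G$ through $x$ is calibrated for both $W$ and $U(\cdot,\cdot+\nu b)$, with the same values. By Lemma \ref{diff} and (\ref{mono}),
\[a|\beta(x')-b|\leq|W(x',0)-U(x',\nu b)|=o(|x'-x|).\]
So $\beta'=0$ at every point of $\cM$.

Next, let $(x_1,x_2)$ be a component of $\mathbb S\setminus\cM$. Its iterates are pairwise disjoint, so their lengths tend to zero. By Lemma \ref{const}, $\beta(x_i)=\Theta_U(F^jx_i,j\tau)$ for all $j$. Since $\Theta_U$ is Lipschitz, $\beta(x_1)=\beta(x_2)$.

Hence the integral of $\beta'$ between any two points of $\cM$ is zero, and $\beta\equiv b$ on $\cM$. By Lemma \ref{const}, $\Theta_U\equiv b$ on $\mathcal K$. Lemma \ref{uniq} gives $U=W(\cdot,\cdot-\nu b)$. So $U$ is a time translate of the wave, and $q=1$ works. \qed

\subsection{Subharmonic and non-periodic limits}

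We prove Theorem \ref{T4}(2) and (3). Let $b(x)$ be a smooth $\Z^n$-periodic vector field, and let $\Psi(x,u)\geq0$ be smooth and $\Z^{n+1}$-periodic. Consider
\[H=\tfrac12|p|^2+b(x)\cdot p-1-\Psi(x,u),\qquad L=1+\tfrac12|v-b(x)|^2+\Psi(x,u),\]
with a Lipschitz periodic datum $\varphi\geq0$.

\begin{lemma}\label{bar}
Let $\gm$ be an orbit of $b$ which is periodic modulo $\Z^n$, with an integer period $j$. Assume that $\varphi(\gm(0))=0$ and $\Psi(\gm(s),s)\equiv0$. Then $\rho=1$.

Let moreover $\sigma>0$ and $\Gamma(s):=\gm(s-\sigma)$. Assume that $\varphi(\Gamma(0))>0$ and that, for all small $r>0$,
\begin{equation}\label{ann}
\Psi(x,s)>0\quad\text{whenever }s\in\R\text{ and }r\leq|x-\Gamma(s)|\leq2r.
\end{equation}
Then $\sigma$ is not a time period of $U-t$.
\end{lemma}
\begin{proof}
Since $L\geq1$, we have $u\geq t$. Lemma \ref{gron} with $y(s)=s$ gives $u(\gm(t),t)=t$. So $\rho=1$. If $\sigma$ were a period of $U-t$, then
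\[\eta(t):=u(\Gamma(t),t)-t\to0\qquad\text{as }t\to+\infty.\]

Fix $r$ as in (\ref{ann}), so small that $\varphi\geq\varphi_*>0$ on the closed ball of radius $2r$ around $\Gamma(0)$. By periodicity and compactness, there is $\eta_0>0$ such that $\Psi(x,y)\geq\eta_0$ whenever $r\leq|x-\Gamma(s)|\leq2r$ and $|y-s|\leq\eta_0$.

Take $t$ with $\eta(t)<\min\{\eta_0,\varphi_*\}$. Let $\zeta$ be a minimizer ending at $(\Gamma(t),t)$, and let $y(s):=u(\zeta(s),s)$. Then $0\leq y(s)-s\leq\eta(t)$, and
\[\eta(t)=\varphi(\zeta(0))+\int_0^t\Big[\tfrac12|\dot\zeta-b(\zeta)|^2+\Psi(\zeta,y)\Big]ds.\]
In particular $|\zeta(0)-\Gamma(0)|>2r$. So there is a time interval on which $|\zeta-\Gamma|$ passes from $2r$ to $r$ and stays between these values. On that interval,
\[|\dot\zeta-\dot\Gamma|\leq|\dot\zeta-b(\zeta)|+2\|b\|_\infty\leq C\Big[\tfrac12|\dot\zeta-b(\zeta)|^2+\Psi(\zeta,y)\Big],\]
where $C$ depends only on $\eta_0$ and $\|b\|_\infty$. Hence $\eta(t)\geq r/C$, which contradicts $\eta(t)\to0$.
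\end{proof}

For (2), take
\[b\equiv1/q,\quad\Psi=\sin^2\pi(qx-u),\quad\varphi=\operatorname{dist}(\cdot,\Z),\quad\gm(s)=s/q.\]
Lemma \ref{bar} applies to every $\sigma\in(0,q)$.

For (3), choose $b$ with $b(x)=|x|^2(-x_2,x_1,0,\dots,0)$ for $|x|\leq1/4$. For each integer $j\geq200$,
\[\gm_j(s):=\sqrt{2\pi/j}\,\big(\cos(2\pi s/j),\sin(2\pi s/j),0,\dots,0\big)\]
is an orbit of $b$ with period $j$. Choose $\Psi$ vanishing exactly on the closure of
\[\{(\gm_j(s),s):\ j\geq200,\ s\in\R\}+\Z^{n+1}.\]
Let $\varphi$ be the distance to $\{\gm_j(0):\ j\geq200\}+\Z^n$.

Given $\sigma>0$, take $j>\max\{\sigma,200\}$. Then $\varphi(\gm_j(-\sigma))>0$. In a fixed neighborhood of the circle $\gm_j(\R)$, the zeros of $\Psi(\cdot,s)$ are the $j$ points $\gm_j(s+m)$, $m\in\Z$. Their distances to $\gm_j(s-\sigma)$ do not depend on $s$, so (\ref{ann}) holds. By Lemma \ref{bar}, $\sigma$ is not a period of $U-t$. As $\sigma$ is arbitrary, Theorem \ref{T4} is proved. \qed

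\appendix
\section{Auxiliary results}

\subsection{Proof of Proposition \ref{lip} and Lemma \ref{speed}}\label{A1}

Here $C$ denotes constants depending only on $H$ and $K$. Let $C_1$ be the maximum of $|H|$ on $\{|p|\leq K\}$. By comparison with $\varphi\pm C_1s$, we have $|T_s\varphi-\varphi|\leq C_1s$. Also $\varphi(\cdot+k)\leq\varphi+\lceil K|k|\rceil$ for $k\in\Z^n$. So (\ref{equi}) and comparison give, for all $t\geq0$ and $0\leq s\leq1$,
\[|u(x,t+s)-u(x,t)|\leq\lceil C_1\rceil,\qquad u(x+k,t)\leq u(x,t)+K|k|+1.\]
Given $x,x'$, choose $k$ with $|x-x'-k|\leq\sqrt n$. Applying (\ref{dom}) to a segment, we get $u(x,t'+1)\leq u(x'+k,t')+C$. Combining these inequalities,
\begin{equation}\label{coarse}
u(x,t)-u(x',t')\leq K|x-x'|+C\qquad\text{for }|t-t'|\leq1.
\end{equation}

Let $\gm$ be calibrated on an interval $J$, where either $|J|=1$, or $J=[0,t]$ with $t\leq1$. Then
\[\int_JL(\gm,y,\dot\gm)ds\leq K\int_J|\dot\gm|ds+C|J|.\]
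This follows from (\ref{coarse}) in the first case, and from $u(\cdot,t)\leq\varphi+C_1t$ in the second. Since $L\geq(K+1)|v|-C$, there is a point of $J$ where $|\dot\gm|\leq C$, and hence $|e|\leq C$. By (\ref{en}), $|e|\leq C$ on all of $J$. Coercivity of $H$ then bounds $p$, and with it $\dot\gm=H_p$. This proves the bounds of Lemma \ref{speed}.

Now let $u$ be differentiable at $(x,t)$, and let $\gm$ be a minimizer ending there. At this point $\partial_tu+Du\cdot\dot\gm=L$ and $\partial_tu=-H(x,u,Du)$. So equality holds in the Fenchel inequality, which gives $Du=p(t)$ and $\partial_tu=e(t)$. Both are bounded by $C$. \qed

\subsection{Proof of Lemma \ref{diff}}

Let $x:=\gm(t)$, let $z\in\R^n$ be small, and put $\eta:=|z|^{1/2}$. On $[t-\eta,t]$, consider
\[\xi(s):=\gm(s)+\frac{s-t+\eta}{\eta}\,z.\]
Subtract the calibration identity for $\gm$ from (\ref{dom}) for $\xi$. Since $u$ is Lipschitz and $p$ is of class $C^1$,
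\[u(x+z,t)-u(x,t)\leq\int_{t-\eta}^t\Big[\frac{p(s)\cdot z}{\eta}+O(|z|)\Big]ds=p(t)\cdot z+O(|z|^{3/2}).\]
The same argument on $[t,t+\eta]$, with $\xi(s):=\gm(s)+(t+\eta-s)z/\eta$, gives
\[u(x,t)-u(x+z,t)\leq-p(t)\cdot z+O(|z|^{3/2}).\]
The two inequalities prove the lemma. \qed

\end{document}
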